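\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lev}{\operatorname{lev}}
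\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\lz}{\operatorname{lim}_0}
\newcommand{\li}{\operatorname{lim}_\infty}

\title[Motivic Chern classes and stable envelopes]{Motivic Chern classes and stable envelopes for arbitrary fixed loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus act on a smooth projective variety $M$, with any fixed locus. We prove that whenever the $K$-theoretic stable envelope map of $T^*M$ exists, it sends the motivic Chern class of every variety over the fixed locus to the normalized motivic Chern class of its attracting set. This is the statement for a small anti-ample slope, and a twisted version holds for all slopes. The comparison lifts to sheaves: any complex satisfying the stable envelope axioms is the associated graded of a twisted Hodge module. For isolated fixed points the comparison holds for each stable envelope that exists, even when its full attracting set is not closed.
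\end{abstract}
\maketitle

\section{Introduction}
Let a torus $A$ act on a smooth complex projective variety $M$. A weight chamber attaches to each component $F$ of $M^A$ its Białynicki-Birula cell $M_F^+$ (BB-cell for short). There are two ways to turn this cell into a $K$-theory class on $X=T^*M$. One is the stable envelope and the other is the motivic Chern class.

Stable envelopes were introduced in \cite{MO}, and their $K$-theoretic version is described in \cite{O1}. They are correspondences between $X^A$ and $X$, specified by three axioms: support, normalization and smallness. The last one involves a fractional line bundle, the slope. Okounkov \cite{O2} constructed them inductively under the condition
\begin{enumerate}
\item[$(\star)$] the union $X^+$ of the BB-cells of $X$ is closed.
\end{enumerate}
See \cite{COZZ} for a recent extension to critical loci. Fixed loci of positive dimension are essential in applications, where they correspond to tensor products of representations.

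The motivic Chern class $mC_y$ of \cite{BSY} is the additive extension of $\lambda_y(T^*M)$ to maps of varieties. Its equivariant version was identified with stable envelopes for flag varieties in \cite{AMSS,FRW}. Koncki \cite{Ko} proved the same for small anti-ample slopes when $M^A$ is finite and the BB-decomposition satisfies a local product condition, which implies $(\star)$. Koncki and Weber \cite{KW} defined twisted classes for all rational slopes. For finite $M^A$ they verified normalization and smallness, and they obtained the support axiom for $G/P$ from the local product structure.

We remove both the finiteness of $M^A$ and the local product condition. Below $r$ is the fiber dimension of $M_F^+\to F$, the cocharacter $\sigma$ lies in the chosen chamber, and $s_F$ is the weight of the slope $s$ along $F$. The polarization is $TM$, and the normalization is that of \cite{Ko}, with the half-integral power of $y$ omitted.

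\begin{thm*}
Let $M$ be a smooth projective $A$-variety and $F$ a component of $M^A$.
\begin{enumerate}
\item Suppose that the stable envelope map of $T^*M$ exists. Let $s$ be an anti-ample line bundle and let $n>\max_{F'}\langle\sigma,s_{F'}-s_F\rangle$. Then for every variety $Z\to F$ with trivial $A$-action
$$\Stab^{s/n}\big(mC_{-y}(Z\to F)\big)=y^{-r}\,mC_{-y}(Z\times_FM_F^+\to M)\,.$$
\item For every real slope $s$ there is an explicit Cohen--Macaulay sheaf $\cS^s_F$ on $T^*M\times T^*F$ whose class is, up to normalization, the twisted motivic Chern class of $M_F^+\to M\times F$. Every complex satisfying the stable envelope axioms for $F$ is isomorphic to $\cS_F^s$. This sheaf does satisfy them if $(\star)$ holds.
\item Suppose that $M^A$ is finite. If the class $\Stab^s(F)$ exists for the given point $F$, then it equals the twisted class $y^{-r}mC^s_{-y}(M_F^+\to M)$.
\end{enumerate}
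\end{thm*}

Parts (2) and (3) are proved in section \ref{s:comp}, for all quasiprojective $M$ in which the union of the BB-cells is closed. There we also give a necessary and sufficient condition for $\cS_F^s$ to satisfy the axioms. Part (1) and its version for other slopes are proved in section \ref{s:map}. One might hope to extend the comparison to every $M$ by allowing closures of BB-cells in the support axiom. Section \ref{s:nec} shows that this is impossible. Section \ref{s:ex} contains examples in which (2) and (3) apply although $(\star)$ fails. Uniqueness statements are collected in the appendix.

The proofs combine several known techniques. The twist by a rounded-up divisor comes from \cite{KW}. The passage from Hodge modules to $K$-theory classes goes back to \cite{Ta} and \cite{BSY}; for recent computations with monodromic standard objects see \cite{BLM}. We bound weights through local cohomology, as in \cite{Te,HL}. To control supports we apply to Ginzburg's limit formula \cite{Gi} the breaking of trajectories familiar from Morse theory (cf.\ \cite{Ni}). A related specialization produces the cohomological stable envelopes in \cite[Section 3.7]{MO}. The idea of lifting stable envelopes to derived categories is due to Halpern-Leistner, Maulik and Okounkov, in a project mentioned in \cite{O2,COZZ}.

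\section{Tools}
All varieties are complex and quasiprojective. We fix a torus $H$, a subtorus $A\subset H$, a smooth connected $H$-variety $M$, and a cocharacter $\sigma$ of $A$ with $M^\sigma=M^A$. We write $\lz x$ and $\li x$ for the limits of $\sigma(t)x$ as $t\to0$ and $t\to\infty$. A superscript $+$ denotes the set of points for which $\lz$ exists.

\emph{Throughout the paper we assume that $M^+$ is closed in $M$.} This holds if $M$ is projective, and it also follows from $(\star)$.

\subsection{Equivariant $K$-theory}
We follow \cite{CG}. A class is \emph{supported} on a closed invariant subset if it is a pushforward from the equivariant $K$-theory of coherent sheaves on that subset. We put $eu(E)=\lambda_{-1}(E^*)$. Restrictions of complexes are derived. If a subtorus acts trivially on a variety, then classes and complexes split according to its characters. The characters of the nonzero summands are called \emph{weights}.

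The letter $N$ stands for $M\times Z$, where $Z$ is a smooth connected $H$-variety with trivial $A$-action, possibly a point. The torus $\T=H\times\C^*$ acts on $T^*N$, the second factor scaling the fibers with character $y$. We identify $K^\T(T^*N)$ with $K^H(N)[y^{\pm1}]$.

\subsection{BB-decomposition}
For a component $G$ of $N^A$ write $TN_{|G}=T_G^+\oplus T_G^-\oplus TG$ according to the signs of the $\sigma$-weights. The BB-cell $N_G^+$ is smooth and locally closed, and $\lz:N_G^+\to G$ is a fibration in affine spaces \cite{BB}. It induces an isomorphism in equivariant $K$-theory.

Choose an equivariant embedding $M\subset\PP(V)$ and decompose $V=\bigoplus V_j$ into $\sigma$-weight spaces. The \emph{level} of $[v]\in M$ is
$$\lev[v]=\min\{j\mid v_j\neq0\}\,.$$
We pull this function back to $N$ and $T^*N$. Subscripts such as ${\le j}$ or ${>j}$ select the points of the indicated levels. The following facts are immediate.
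\begin{itemize}
\item The set $N_{\ge j}$ is closed, and $\lz$ preserves the level.
\item If $m\in N$ is not fixed and $\li m$ exists, then $\lev(\li m)>\lev m$.
\item The cells of level $j$ are open and closed in the level $j$ part of $N^+$.
\end{itemize}
Order the components of $M^A$ by the transitive closure of the relation: $F'\le F$ if $F'$ meets $\overline{M_F^+}$. Then $F'<F$ implies $\lev F'>\lev F$.

Near a point of $G$ there are holomorphic coordinates $(a,b,w)$ on a polydisc in which $\sigma$ acts diagonally, with positive weights on $a$, negative weights on $b$ and weight zero on $w$. We write points of $T^*N$ as
\begin{equation}\label{e:chart}
(a,b,w;a^*,b^*,w^*)\,,
\end{equation}
where the dual coordinates have opposite weights. A point with $b=0$ belongs to $(T^*N)^+$ exactly when $a^*=0$. Thus the fixed components of $T^*N$ are the varieties $T^*G$. The cell $(T^*N)_G^+$ consists of the covectors along $N_G^+$ which vanish on the fibers of $N_G^+\to G$. The repelling normal bundle of $T^*G$ is
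$$\nu_G^-=T_G^-\oplus y(T_G^+)^*\,.$$

\begin{df}
An \emph{obstruction} is a nonzero covector $x\in T^*N$ such that $\li x$ exists and lies in the zero section.
\end{df}

\begin{lem}\label{l:obs}
A closed $\T$-invariant subset of $T^*N$ which lies in $(T^*N)^+$ contains no obstruction.
\end{lem}
\begin{proof}
After moving an obstruction $x$ along its orbit we have $x=(0,b,0;a^*,0,0)$ with $a^*\ne0$, in a chart centered at $\li x$. Rescale the covectors $\sigma(t)x$ to unit length. As $t\to\infty$ they accumulate at a point $(0,0,0;e,0,0)$ with $e\neq0$. This point is not in $(T^*N)^+$.
\end{proof}

\subsection{Polytopes and local cohomology}
Let $\Pi_G$ be the convex hull of the $A$-weights of $\Lambda^\bullet T^*N_{|G}$. The maximum of a cocharacter $\tau$ on $\Pi_G$ is minus the sum of the negative $\tau$-weights of $TN_{|G}$. The minimum of $\sigma$ is attained at a single vertex, the weight of $(\det T_G^+)^{-1}$. We denote by $\Pi_G^\circ$ the polytope with this vertex removed. Then $\sigma(\Pi_G^\circ)$ is a half-open interval
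$$(v_G,\,v_G+\eta_G]$$
with integral ends, and $\det\nu_G^-$ has $\sigma$-weight $-\eta_G$. Note that $\Pi_{F\times Z}=\Pi_F$.

In the next lemma $\tau$ is any action of $\C^*$ on a smooth variety $P$. Let $\cE$ be a bounded equivariant coherent complex and $G$ a fixed component. Define $\mu_G(\cE)$ as the largest weight of $\cE_{|G}\otimes\det T_G^-$, or $-\infty$ if $\cE_{|G}=0$. In this definition and in the lemma, signs and cells refer to $\tau$.

\begin{lem}[cf.\ \cite{Te,HL}]\label{l:wt}\
\begin{enumerate}
\item For every open $U\subset G$ the weights of the local cohomology $R\Gamma_{P_U^+}(\cE)$ are at most $\mu_G(\cE)$. If this number is finite, it is attained for some affine $U$.
\item If $f:Y\to P$ is a proper equivariant map from a smooth variety, then
$$\mu_G(Rf_*\cE')\le\max_{G'}\mu_{G'}(\cE')\,,$$
where $G'$ runs over the fixed components of $Y$ which map to $G$.
\end{enumerate}
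\end{lem}
\begin{proof}
Filter the local cohomology by the order of pole along $P_U^+$. Then filter each quotient by the powers of the ideal of $U$ in $P_U^+$. The resulting filtration is finite in each weight, with pieces
$$R\Gamma\big(U,\ \cE_{|U}\otimes\det T_G^-\otimes \mathrm{Sym}^iT_G^-\otimes \mathrm{Sym}^l(T_G^+)^*\big)[-\rank T_G^-]\,,\qquad i,l\ge0\,.$$
Their weights are at most $\mu_G(\cE)$, and equality requires $i=l=0$. A nonzero coherent complex has nonzero cohomology on some affine open set. This proves (1).

Since $f$ is proper, $f^{-1}(P_U^+)$ is the disjoint union of the sets $Y^+_{G'\cap f^{-1}(U)}$. A level function on $Y$ filters it by closed subsets, and these sets are open and closed in the layers. Hence (1) bounds the weights of
$$R\Gamma_{f^{-1}(P_U^+)}(\cE')=R\Gamma_{P_U^+}(Rf_*\cE')$$
by $\max\mu_{G'}(\cE')$. The last assertion of (1) now gives (2).
\end{proof}

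\subsection{Hodge modules}\label{s:hodge}
We use the following published results.
\begin{enumerate}[(H1)]
\item \cite[3.10, 3.11]{Sa2} Let $D$ be a simple normal crossing divisor in a smooth variety $Y$, with complement $j:W\to Y$. Let $\cV$ be a regular connection on $W$ with finite monodromy and trivial Hodge filtration. Let $\cV^{>0}$ be its Deligne extension with residues in $(0,1]$. Then the right $\cD$-module $j_!\cV$ with its Hodge filtration is represented by the filtered complex
$$\Omega_Y^\bullet(\log D)\otimes\cV^{>0}\otimes\cD_Y\,[\dim Y]\,.$$
\item \cite[Theorem 2.14]{Sa2} The filtered direct image of a mixed Hodge module under a projective map is strict. Its cohomology modules underlie mixed Hodge modules.
\item \cite[Lemme 5.1.13]{Sa1} The associated graded of a Hodge module is a Cohen--Macaulay sheaf on the cotangent bundle. Its support is the characteristic variety, which is conic and Lagrangian. The mixed case follows from the pure one by taking extensions.
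\item \cite[Theorem 3.2]{Gi} Let $\varphi$ be a function on a smooth variety $P$, and let $\mathcal M$ be a regular holonomic module on $\{\varphi\ne0\}$ with characteristic variety $\Lambda$. Put
$$\Lambda^\sharp=\overline{\{(x+c\,d\log\varphi,\ c)\mid x\in\Lambda,\ c\in\C\}}\subset T^*P\times\C\,.$$
Then the $*$-extension of $\mathcal M$ to $P$ has characteristic variety $\Lambda^\sharp\cap\{c=0\}$. By duality so does the $!$-extension.
\end{enumerate}
Our connections $\cV$ have rank one. Each is an eigenspace of a cyclic group acting on the rational variation of Hodge structure of a cyclic \'etale cover. The statements above pass to such eigenspaces.

\section{Stable envelopes for arbitrary fixed loci}\label{s:env}
Let $X=T^*M$. We fix a component $F\subset M^A$ and use the following notation.
\begin{itemize}
\item $k=\lev F$ and $r=\rank T_F^+$.
\item $X_F=T^*F$, its BB-cell is $X_F^+$, and $X^{\le F}=\bigsqcup_{F'\le F}X_{F'}^+$.
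\item $\Lambda_F\subset X\times X_F$ is the graph of $\lz:X_F^+\to X_F$.
\item The slope is an element $s\in \mathrm{Pic}^H(M)\otimes\R$. Its $A$-weight along a fixed component $F'$ is $s_{F'}$.
\end{itemize}
We identify $X\times X_F$ with $T^*(M\times F)$, changing the sign in the second factor. Then $\Lambda_F$ is the conormal bundle of $M_F^+\subset M\times F$. We do not assume $(\star)$.

\begin{df}\label{d:env}
A \emph{stable envelope complex} of $F$ is an object $\cE$ of $D^b\mathrm{Coh}^\T(X\times X_F)$ with the following properties.
\begin{enumerate}[label={\bf\alph*)}]
\item It is supported on a closed invariant subset of $X\times X_F$ which lies in $X^{\le F}\times X_F$.
\item On the open set of points of level $\le k$ it is isomorphic to $\cO_{\Lambda_F}\otimes(\det T_F^+)^{-1}$.
\item For $F'\neq F$ the $A$-weights of its restriction to $X_{F'}\times X_F$ lie in
$$\Pi_{F'}^\circ+s_{F'}-s_F\,.$$
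\end{enumerate}
A \emph{stable envelope class} of $F$ is an element $\Stab^s(F)\in K^\T(X\times X_F)$ which satisfies {\bf a)} and {\bf c)} and restricts on $X_F\times X_F$ to
$$(-1)^r(\det T_F^+)^{-1}eu(\nu_F^-)\,[\cO_{\rm diag}]\,.$$
\end{df}

If $\cE$ is a stable envelope complex, then $(-1)^r[\cE]$ is a stable envelope class.

\begin{rem}
The polytope $\Pi_{F'}$ is the Newton polytope of $eu(\nu_{F'}^-)/\det T_{F'}^+$. So for finite $M^A$ the axioms for classes are those of \cite{Ko}. For a generic slope they are the axioms of \cite[Section 9.1]{O1} with polarization $TM$, after division by $y^{r/2}$. The removal of one vertex, which ensures uniqueness for all slopes, is taken from \cite{Ko}.
\end{rem}

\begin{pro}\label{p:uniq}
There is at most one stable envelope class of $F$. Up to isomorphism there is at most one stable envelope complex of $F$. Both statements remain true if $X^{\le F}$ is replaced by $X^+$ in {\bf a)}.
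\end{pro}
The proof is given in the appendix.

\section{Twisted motivic Chern class}\label{s:mC}
Let $g:Z\to F$ be an equivariant map from a smooth connected $H$-variety with trivial $A$-action. Put
$$N=M\times Z\,,\qquad W=M_F^+\times_FZ\subset N\,,\qquad d=\dim W=r+\dim Z\,.$$
Let $\Lambda_g\subset T^*N$ be the conormal bundle of $W$. When $g$ is the identity of $F$, we replace the subscript $g$ by $F$.

A pair $([v],z)\in N$ lies in $W$ if and only if $v_j=0$ for $j<k$, the vector $v_k$ lies on the line $g(z)$, and $v_k\neq0$. The first two conditions are closed, so $W=\overline W_{\le k}$. Take $\ell\in V_k^*$ and a $\sigma$-eigenvector $\ell'\in V^*$. On the $\sigma$-invariant open set where $\ell(g(z))\ne0$ and $\ell'(v)\ne0$ we have
\begin{equation}\label{e:phi}
W=\overline W\cap\{\varphi\neq0\}\,,\qquad\varphi=\ell(v)/\ell'(v)\,.
\end{equation}
Such open sets cover $N$. In particular the embedding $\iota:W\to N$ is affine. The form $d\log\varphi$ is $\sigma$-invariant.

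Choose an equivariant projective resolution $f:Y\to\overline W\subset N$ which is an isomorphism over $W$, such that $D=Y\setminus W$ is a simple normal crossing divisor.

Let $\cL\in\mathrm{Pic}^H(M)$. The bundle $\cL\boxtimes g^*\cL^{-1}$ is canonically trivial along the fixed section $Z\subset W$. The structure sheaf of $W$ is nonpositively graded over $Z$, with $\cO_Z$ in degree zero. So the trivializing section extends uniquely to an invariant section on $W$. The zero set of the extension is closed, invariant and disjoint from $Z$, hence empty. Let $\Delta_\cL$ be its divisor on $Y$. This divisor is supported on $D$, and equivariantly
\begin{equation}\label{e:Delta}
\cO_Y(\Delta_\cL)\simeq f^*(\cL\boxtimes g^*\cL^{-1})\,.
\end{equation}
Extending linearly we get an $\R$-divisor $\Delta_s$. Set
$$E^p=\Omega_Y^p(\log D)\otimes\cO_Y(\lceil\Delta_s\rceil-D)\,.$$

\begin{df}[after \cite{KW}]
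The twisted motivic Chern class is
$$mC^s_y(W\to N)=\sum_py^p\,[Rf_*E^p]\in K^H(N)[y]\,.$$
If $Z$ is projective, its pushforward to $M$ is denoted by $mC_y^s(W\to M)$.
\end{df}
For $s=0$ this is the ordinary equivariant motivic Chern class \cite[Section 1.2]{KW}. When $Z=F$ is a point it is the class studied in \cite{KW}.

We now lift this class to a sheaf. Let $\tilde f:Y\times_NT^*N\to T^*N$ be the projection. Pulling back the tautological covector gives an invariant section $\theta$ of $y\,\Omega_Y^1(\log D)$ on $Y\times_NT^*N$. Define
$$\cS_g^s=\omega_Z^{-1}\otimes R\tilde f_*\Big[y^{-d}E^0\xrightarrow{\theta\wedge}y^{1-d}E^1\xrightarrow{\theta\wedge}\dots\xrightarrow{\theta\wedge}E^d\Big]\,,$$
with $E^d$ in degree zero, and let $C_g=\supp\cS_g^s$. By construction
\begin{equation}\label{e:class}
[\cS_g^s]=(-y)^{-d}\,\omega_Z^{-1}\,mC^s_{-y}(W\to N)\,.
\end{equation}
Over $W$ the section $\theta$ is regular and vanishes on $\Lambda_g$. So in levels $\le k$
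\begin{equation}\label{e:norm}
\cS_g^s\simeq\cO_{\Lambda_g}\otimes\omega_{W/Z}\simeq\cO_{\Lambda_g}\otimes g^*(\det T_F^+)^{-1}\,.
\end{equation}
The second isomorphism is obtained by extending an invariant section from $Z$, as above.

\begin{pro}\label{p:hodge}
The complex $\cS_g^s$ is a Cohen--Macaulay sheaf, and $C_g$ is conic and Lagrangian. Over each open set as in \eqref{e:phi} we have
$$C_g=\Lambda_g^\sharp\cap\{c=0\}\,.$$
In particular $C_g$ depends neither on $s$ nor on $Y$.
\end{pro}
\begin{proof}
Write $s$ as a real combination of finitely many line bundles. The coefficient vectors giving the same $\lceil\Delta_s\rceil$ are cut out by finitely many rational linear inequalities. Thus we may assume that $s$ is rational.

The assertions are local on $N$. By \eqref{e:Delta} we may therefore assume that $\Delta_s=\frac1m\operatorname{div}h$ for an integer $m>0$ and a unit $h$ on $W$. Let $\cV=(\cO_W,\ d+\frac1m\,d\log h)$. Along a component of $D$ with coefficient $\delta$ in $\Delta_s$, the lattice $E^0$ has residue $1-\lceil\delta\rceil+\delta\in(0,1]$. Hence $E^0=\cV^{>0}$.

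By (H1) the filtered direct image of $j_!\cV$ under $f$ is $Rf_*(E^\bullet\otimes f^*\cD_N)[d]$. The symbol of the de Rham differential is $\theta\wedge$. So the associated graded complex, viewed on $T^*N$, is $\omega_Z\otimes\cS_g^s$ (this is Laumon's formula \cite{La}). The underlying direct image is $\iota_!\cV$, which is a single module because $\iota$ is an affine embedding. By (H2) the complex $\omega_Z\otimes\cS_g^s$ is the associated graded of this module. Now apply (H3) and (H4).
\end{proof}

\section{Comparison with the motivic Chern classes}\label{s:comp}
Let $Q_g$ be the smallest subset of $T^*N$ which contains $\Lambda_g$ and has the property
$$x'\in Q_g\ \text{ and }\ \li x'=\lz x\quad\Longrightarrow\quad x\in Q_g\,.$$
For $g=\mathrm{id}_F$ this is the \emph{full attracting set}, formed by the pairs joined by a chain of orbits. We have $Q_g\subset X^{\le F}\times T^*Z$. The set $Q_g$ need not be closed.

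This section is devoted to the following two statements.

\begin{pro}\label{p:small}
For $F'\ne F$ the $A$-weights of the restriction of $\cS_g^s$ to $X_{F'}\times T^*Z$ lie in $\Pi^\circ_{F'}+s_{F'}-s_F$. In particular $\cS_F^s$ always satisfies the axioms {\bf b)} and {\bf c)}.
\end{pro}

\begin{thm}\label{t:main}
For a component $F$ and a slope $s$ the following conditions are equivalent.
\begin{enumerate}[(i)]
\item A stable envelope complex of $F$ exists.
\item The set $C_F$ contains no obstruction.
\item $C_F\subset Q_F$.
\end{enumerate}
If $M^A$ is finite, they are also equivalent to
\begin{enumerate}
\item[(iv)] A stable envelope class of $F$ exists.
\end{enumerate}
Under these conditions every stable envelope complex of $F$ is isomorphic to $\cS_F^s$, and
\begin{equation}\label{e:main}
\Stab^s(F)=\frac{mC_{-y}^s(M_F^+\to M\times F)}{y^{r}\,(-y)^{\dim F}\,\omega_F}\,.
\end{equation}
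The conditions hold whenever $Q_F$ contains no obstruction, in particular under $(\star)$.
\end{thm}

\begin{proof}[Proof of proposition \ref{p:small}]
The complex $\cS_g^s$ is an iterated extension of pullbacks of the complexes $Rf_*E^p$, shifted and twisted by line bundles of $A$-weight zero. So it suffices to bound the weights of $Rf_*E^p$ along $F'\times Z$.

Fix a cocharacter $\tau$ of $A$. Let $G\subset N^\tau$ be the component containing $F'\times Z$, and let $G'\subset Y^\tau$ be a component mapping to $G$. At a point of $G'$ choose semi-invariant coordinates $u_1,\dots,u_d$ with $D=\{u_1\cdots u_l=0\}$. Let $\alpha_i$ be the $\tau$-weight of $\partial/\partial u_i$. For $i\le l$ let $\delta_i$ be the coefficient of $\{u_i=0\}$ in $\Delta_s$.

The forms $du_i/u_i$ have weight zero. Thus the weights of the fiber of $E^p$ are at most
$$\sum_{i\le l}(\lceil\delta_i\rceil-1)\alpha_i-\sum_{i>l,\ \alpha_i<0}\alpha_i\,.$$
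Adding all the negative $\alpha_i$ we obtain
\begin{equation}\label{e:est}
\mu_{G'}(E^p)\le\sum_{\substack{i\le l\\ \alpha_i>0}}(\lceil\delta_i\rceil-1)\alpha_i+\sum_{\substack{i\le l\\ \alpha_i<0}}\lceil\delta_i\rceil\alpha_i\le\sum_{i\le l}\delta_i\alpha_i=\langle\tau,s_{F'}-s_F\rangle\,.
\end{equation}
The last equality comes from \eqref{e:Delta}. By lemma \ref{l:wt}(2), every $A$-weight $\chi$ of $Rf_*E^p$ along $F'\times Z$ satisfies
$$\langle\tau,\chi-s_{F'}+s_F\rangle\le\max\tau(\Pi_{F'})\,.$$
Since $\tau$ is arbitrary, $\chi\in\Pi_{F'}+s_{F'}-s_F$.

To exclude the removed vertex we show that \eqref{e:est} is strict for $\tau=-\sigma$. In this case $G=F'\times Z$. The second inequality in \eqref{e:est} is strict if $\alpha_i>0$ for some $i\le l$. Otherwise all the directions $\partial/\partial u_i$ with $i\le l$ are tangent to the $\sigma$-attracting cell of $G'$. Then this cell is not contained in $D$, so it meets $W$. But the limits of points of $W$ lie over $F\times Z$, whereas $G'$ lies over $F'\times Z$. This is a contradiction.

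The axiom {\bf b)} is \eqref{e:norm}.
\end{proof}

The next lemma describes how $C_g$ passes from one level to the next. It does the work for which the local product condition was needed in \cite{Ko,KW}.

\begin{lem}\label{l:key}
Let $x\in C_g$ have level $j>k$. Suppose that $C_g$ contains no obstruction of level $<j$. Then $\lz x$ exists and equals $\li x'$ for some $x'\in C_g$ of level $<j$.
\end{lem}
\begin{proof}
The base point of $x$ lies in $\overline W\subset N^+$. Let $q$ be its limit. Choose an open set as in \eqref{e:phi} containing $q$, and inside it a chart \eqref{e:chart} centered at $q$. We use the maximum norm and fix $\varepsilon>0$ smaller than the radius of the chart. After moving $x$ along its orbit we have
$$x=(a,0,0;a^*,b^*,w^*)\,.$$

By proposition \ref{p:hodge} there is a sequence $(x_i,c_i)\in\Lambda_g^\sharp$ converging to $(x,0)$, with base points $(a_i,b_i,w_i)\in W$. Points with $b=0$ have level $j$ and points of $W$ have level $k$, so $b_i\ne0$. Since $b_i\to0$, there are positive numbers $t_i\to0$ such that the $b$-coordinate of $x_i'=\sigma(t_i)x_i$ has norm $\varepsilon$. The path $\sigma(t)x_i$ with $t_i\le t\le1$ stays over the chart.

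Let $e_i$ be the $a^*$-coordinate of $x_i'$. The weights on $a^*$ are negative integers, so
\begin{equation}\label{e:ei}
\|a_i^*\|\le t_i\|e_i\|\,.
\end{equation}
After passing to a subsequence, the base points of $x_i'$ converge to $(0,b',0)$ with $\|b'\|=\varepsilon$. This point is not fixed and flows to $q$ as $t\to\infty$, so its level is less than $j$. The $b^*$-coordinates of $x_i'$ tend to $0$, and the $w^*$-coordinates tend to $w^*$.

The set $\Lambda_g^\sharp$ is preserved by $\sigma$, acting trivially on $c$. It is also preserved by simultaneous scaling of the covector and of $c$. Suppose that $\|e_i\|\to\infty$ along a subsequence. Scale $(x_i',c_i)$ by $\|e_i\|^{-1}$ and pass to a limit. We find a point
$$(0,b',0;e,0,0)\in C_g\,,\qquad\|e\|=1\,.$$
This is an obstruction of level $<j$, contrary to the assumption.

So the sequence $e_i$ is bounded. Then \eqref{e:ei} gives $a^*=0$, and therefore $\lz x=(0,0,0;0,0,w^*)$. A subsequence of $x_i'$ converges to a point
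$$x'=(0,b',0;e,0,w^*)\in C_g\,,$$
and $\li x'=\lz x$.
\end{proof}

\begin{cor}\label{c:key}\
\begin{enumerate}
\item If $C_g$ contains no obstruction of level $<j$, then $(C_g)_{\le j}\subset Q_g$.
\item If $Q_g$ contains no obstruction, then $C_g\subset Q_g$. Under $(\star)$ this applies to every $g$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $(C_g)_{\le k}=\Lambda_g$. So (1) follows from lemma \ref{l:key} by induction on the level, and (2) follows from (1) by induction on $j$. Under $(\star)$ the set $Q_g$ lies in the closed set $X^+\times T^*Z$, to which lemma \ref{l:obs} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
The implication (ii)$\Rightarrow$(iii) and the last sentence of the theorem are contained in corollary \ref{c:key}. If (iii) holds, then $\cS_F^s$ is a stable envelope complex by proposition \ref{p:small}. This gives (i) and (iv). Together with proposition \ref{p:uniq} and formula \eqref{e:class}, it also gives the uniqueness statement and \eqref{e:main}.

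For the remaining implications we apply proposition \ref{p:uniq} to the open subvarieties $M_{\le j}$. They satisfy our standing assumption, because $(M_{\le j})^+=M^+\cap M_{\le j}$.

Assume (i), and let $\cE$ be a stable envelope complex with support $\Sigma$. By lemma \ref{l:obs} there is no obstruction in $\Sigma$. So for (ii) it is enough to show that $(C_F)_{\le j}\subset\Sigma$ for all $j$. For $j<k$ this set is empty. Suppose that the inclusion holds for $j-1$. Then $(C_F)_{\le j}\subset Q_F$ by corollary \ref{c:key}(1). Hence over $M_{\le j}$ both $\cS_F^s$ and $\cE$ are supported in $X^+\times X_F$ and satisfy {\bf b)} and {\bf c)}. They are isomorphic there, which completes the induction.

Assume now that $M^A$ is finite and that (iv) holds. Let the stable envelope class $\alpha$ be supported on a closed invariant set $\Sigma\subset X^{\le F}$. We prove $(C_F)_{\le j}\subset\Sigma$ by the same induction. This time the inductive step gives $(C_F)_{\le j}\subset X^+$ and
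$$\alpha=(-1)^r[\cS_F^s]\quad\text{in }K^\T(X_{\le j})\,.$$
All cells $X_G^+$ are irreducible of codimension $\dim M$. Take the component of the equivariant Chern character in this codimension. For $\alpha$ it is a combination of the classes $[\overline{X_G^+}]$ with $X_G^+\subset\Sigma$. For $\cS_F^s$ it is a combination, with positive coefficients, of the classes of the components of $(C_F)_{\le j}$. These components are Lagrangian, so they are closures of cells too.

The classes $[\overline{X_G^+}]$ with $\lev G\le j$ are linearly independent. Indeed, their restrictions to the fixed points form a triangular matrix with nonzero Euler classes on the diagonal. Hence every component of $(C_F)_{\le j}$ lies in $\Sigma$.
\end{proof}

\begin{rem}
We do not know whether (iv) implies (i) for a single component $F$ when $M^A$ is infinite. This question does not arise for the stable envelope map, to which we now turn.
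\end{rem}

\section{The stable envelope map}\label{s:map}
In this section $M$ is projective.

\begin{df}\label{d:map}
A \emph{stable envelope map} is a $K^\T(pt)$-linear map $\Stab^s:K^\T(X^A)\to K^\T(X)$ such that, for every $F$ and every $\alpha\in K^\T(X_F)$ of $A$-weight zero,
\begin{enumerate}[label={\bf\alph*)}]
\item $\Stab^s(\alpha)$ is supported on a closed invariant subset of $X$ which lies in $X^{\le F}$;
\item $\Stab^s(\alpha)_{|X_F}=(-1)^r(\det T_F^+)^{-1}eu(\nu_F^-)\,\alpha$;
\item for $F'\ne F$ the weights of $\Stab^s(\alpha)_{|X_{F'}}$ lie in $\Pi_{F'}^\circ+s_{F'}-s_F$.
\end{enumerate}
\end{df}
By lemma \ref{l:uniq} these conditions determine $\Stab^s(\alpha)$. Classes of weight zero generate $K^\T(X^A)$ over $K^\T(pt)$, so the map is unique.

\begin{thm}\label{t:map}
The stable envelope map exists if and only if $(\star)$ holds. In that case the following statements are true.
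\begin{enumerate}
\item The set $C_F$ is proper over $X$. On $K^\T(X_F)$ the map $\Stab^s$ is the convolution with $(-1)^r\cS_F^s$.
\item For $g:Z\to F$ as in section \ref{s:mC}, with $Z$ projective,
$$\Stab^s\big(mC_{-y}(Z\to F)\big)=y^{-r}mC^s_{-y}(Z\times_FM_F^+\to M)\,.$$
\item Let $s$ be an anti-ample line bundle and $n>\max_{F'}\langle\sigma,s_{F'}-s_F\rangle$. Then $\Stab^{s/n}=\Stab^0$ on $K^\T(X_F)$. For every $H$-variety $Z\to F$ with trivial $A$-action,
$$\Stab^{s/n}\big(mC_{-y}(Z\to F)\big)=y^{-r}mC_{-y}(Z\times_FM_F^+\to M)\,.$$
\end{enumerate}
\end{thm}
When $M^A$ is finite and $Z=F$, part (3) is the main theorem of \cite{Ko}, now with an explicit bound on $n$ and without the local product condition.

\begin{proof}
Suppose that the map exists, and let $\Sigma$ be the closed set in {\bf a)} for $\alpha=1$. In levels $\le k$ the class $\Stab^s(1)$ is the pushforward of a class $\beta\in K^\T(X_F^+)$ supported on $\Sigma\cap X_F^+$. The element $eu(\nu_F^-)$ is not a zero divisor, so by {\bf b)} the class $\beta$ has rank $\pm1$. Hence $X_F^+\subset\Sigma$, and so $\overline{X_F^+}\subset X^+$. This holds for every $F$, which proves $(\star)$.

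From now on assume $(\star)$. Then $C_g\subset Q_g$ for every $g$.

(1) We claim that if $(x,\xi)\in Q_F$ and $x$ lies in the zero section, then so does $\xi$. This is clear on $\Lambda_F$. Suppose that $(x,\xi)$ is obtained from $(x',\xi)\in Q_F$ with $\li x'=\lz x$. The covector $x'\in X^+$ is not an obstruction, so it lies in the zero section. The claim follows by induction on the length of the chain. Since $C_F$ is closed and conic, the claim implies that $C_F$ is finite over $X\times F$. Thus it is proper over $X$.

The convolution with $(-1)^r\cS_F^s$ is therefore defined. Its values are supported on the image of $C_F$, which gives {\bf a)}. The axiom {\bf b)} follows from \eqref{e:norm}. The axiom {\bf c)} follows from proposition \ref{p:small} by base change, because $A$ acts trivially on $X_F$. This proves existence and (1).

(2) By \eqref{e:class}, the right-hand side is, up to a sign and a power of $y$, the pushforward to $X$ of $\omega_Z\otimes(\cS_g^s)_{|X\times Z}$. So it satisfies {\bf a)} because $C_g\subset Q_g$, and it satisfies {\bf c)} by proposition \ref{p:small}. Over $M_{\le k}$ we have $Y=W$. Hence its restriction to $F$ is
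$$y^{-r}\,eu(T_F^-)\,\lambda_{-y}\big((T_F^+)^*\big)\,g_*\lambda_{-y}(T^*Z)\,.$$
The identity
$$y^{-r}\lambda_{-y}\big((T_F^+)^*\big)=(-1)^r(\det T_F^+)^{-1}\lambda_{-1}(y^{-1}T_F^+)$$
turns this into the value required by {\bf b)}. Now (2) follows from uniqueness.

(3) Let $\alpha$ have weight zero. Both $\Stab^{s/n}(\alpha)$ and $\Stab^0(\alpha)$ vanish on $X_{F'}$ unless $F'\le F$, and they agree on $X_F$. For $F'<F$ put $\delta=\frac1n\langle\sigma,s_{F'}-s_F\rangle$. If we embed $M$ by a power of $s^{-1}$, then $\delta$ is a positive multiple of $\lev F'-\lev F$. So $0<\delta<1$. The intervals
$$(v_{F'},\,v_{F'}+\eta_{F'}]\quad\text{and}\quad(v_{F'}+\delta,\,v_{F'}+\eta_{F'}+\delta]$$
then contain the same integers. By lemma \ref{l:uniq} the two classes are equal.

It remains to prove the formula for $\Stab^0$. For smooth projective $Z$ it is (2). Both sides are additive in $Z$. By equivariant compactification and resolution, smooth projective varieties generate the Grothendieck group of $H/A$-varieties over $F$. This completes the proof.
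\end{proof}

\section{Weaker support conditions}\label{s:nec}
When $(\star)$ fails, one may relax the axiom {\bf a)} and allow supports in
$$B_F=\overline{\Lambda_F}\ \cup\bigcup_{F'<F}\overline{X_{F'}^+}\times X_F\,.$$
This set is closed, and it contains the attracting set of each of its fixed points. We show that this relaxation does not yield the comparison for any further varieties. The properness in (1) below is the usual requirement for a correspondence to define a map.

\begin{thm}\label{t:nec}
Let $M$ be projective. Each of the following conditions implies $(\star)$.
\begin{enumerate}
\item For every $F$ the set $C_F$ lies in $B_F$ and is proper over $X$.
\item The set $M^A$ is finite, and for every $F$ the class $mC_{-y}^s(M_F^+\to M)\in K^\T(X)$ is supported on $\overline{X^+}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{l:pure}
Every point of $\overline{\Lambda_F}\setminus\Lambda_F$ lies on a component of $C_F$ all of whose points have level $>k$.
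\end{lem}
\begin{proof}
We work over an open set as in \eqref{e:phi}. The variety $\Lambda_F^\sharp$ is irreducible of dimension $\dim N+1$. Its hypersurface $\{\varphi=0\}$ has pure dimension $\dim N$, lies in levels $>k$ and contains the given point. So it suffices to show that $c=0$ on this hypersurface, for then its components are components of $C_F$.

Approach any of its points by a holomorphic arc $(x(u),c(u))$ in $\Lambda^\sharp_F$ whose base point $m(u)$ lies in $W$ for $u\ne0$. Then
$$\langle x(u),m'(u)\rangle=c(u)\,\tfrac{d}{du}\log\varphi(m(u))\,.$$
The left-hand side is holomorphic at $u=0$, while the logarithmic derivative has a pole. Hence $c(0)=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:nec}]
Assume (1). The components provided by lemma \ref{l:pure} have the same dimension as $\overline{\Lambda_F}$ and differ from it. So they lie in $\bigcup_{F'<F}\overline{X_{F'}^+}\times X_F$. By properness $\overline{X_F^+}$ is the image of $\overline{\Lambda_F}$. Therefore
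$$\overline{X_F^+}\subset X_F^+\cup\bigcup_{F'<F}\overline{X_{F'}^+}\,,$$
and $(\star)$ follows by induction on $F$.

Assume (2). We show that every component of $C_F$ is the closure of a cell. Since $C_F$ lies over $\overline{M_F^+}$, this implies (1).

The components of $C_F$ are conormal varieties of irreducible invariant subvarieties of $M$. Apply the Chern character as in the proof of theorem \ref{t:main}. If some component is not the closure of a cell, we obtain a nontrivial relation
$$\sum_i m_i\,[T^*_{S_i}M]=0$$
in the rational equivariant Chow ring of $X$. Here the $S_i$ are distinct, all $m_i$ are nonzero, and $m_i>0$ unless $S_i$ is the closure of a cell.

Choose a cell $M_G^+$ of the smallest level containing the generic point of some $S_i$. Only the $S_i$ with generic point in $M_G^+$ pass through $G$. Restrict the relation to the point $G$ and to the torus $\sigma\times\C^*$, and put $\hbar=c_1(y)$.

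The intersection of $T_S^*M$ with the zero section has the form $\sum_{l\le\dim S}\hbar^lz_l$, where $z_l$ is a $\sigma$-equivariant cycle class of dimension $l$ on $S$. On the smooth locus of $S$ it is the Euler class of $yT^*S$, so $z_{\dim S}=[S]$. The highest power of $\hbar$ therefore gives
$$\sum m_i\,[S_i]_{|G}=0\,,$$
where the sum runs over the $S_i\ni G$ of maximal dimension.

Each $[S_i]_{|G}$ is the Euler class of $T_G^-$ times the class of $S_i\cap M_G^+$ in $M_G^+$. The cell is an affine space with positive weights. So the latter class is a positive multiple of a power of the equivariant parameter, and the power is the same for all terms. Either the sum has the single term $S_i=\overline{M_G^+}$, or all its coefficients are positive. In both cases it is nonzero, a contradiction.
\end{proof}

\section{Examples}\label{s:ex}
\begin{ex}
The cotangent bundle of a homogeneous variety $G/P$ is proper over an affine variety, so $(\star)$ holds for every cocharacter. Let $H$ be a maximal torus and $A$ the connected center of a Levi subgroup. The fixed components are homogeneous varieties of the Levi subgroup. Theorem \ref{t:map} computes the stable envelope of the motivic Chern class of any $H$-invariant subvariety of them. Taking $H=A$ instead, we may use arbitrary subvarieties.
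\end{ex}

\begin{ex}[A stable envelope whose full attracting set is not closed]
Let $A=\C^*$ act on $\PP^1$ with tangent weight $1$ at $0$. Let $L_0,L_1,L_2$ be equivariant line bundles whose weights at $(0,\infty)$ are $(0,0)$, $(1,2)$ and $(2,1)$. The threefold $M=\PP(L_0\oplus L_1\oplus L_2)$ has six fixed points. Let $F$ be the point of $\PP(L_0)$ over $0$.

The cell $M_F^+$ is open. Its complement is the normal crossing divisor formed by $D_1=\PP(L_1\oplus L_2)$ and the fiber $D_2$ over $\infty$. Taking $Y=M$, we see that $C_F$ is the union of the zero section and the conormal bundles of $D_1$, $D_2$ and $D_1\cap D_2$. These bundles have positive weights at all fixed points. Hence $C_F\subset X^+$, and by lemma \ref{l:obs} theorem \ref{t:main} applies to $F$ for every slope.

On the other hand $Q_F=X^+$ is not closed. Indeed, the section $\PP(L_2)$ is the closure of a one-dimensional cell. Its conormal space over $\infty$ has weights $1$ and $-1$, so it is not contained in $X^+$.
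\end{ex}

\begin{ex}[Three fixed components]
Let $M$ be projective with three fixed components: the source, the sink and a middle one. We claim that no $Q_F$ contains an obstruction, so that \eqref{e:main} holds for all $F$ and $s$.

An obstruction in $Q_F$ would lie on the last orbit of a chain in $X$ which starts in the zero section. This orbit cannot end over the sink, where there are no coordinates $a$. So it runs from the source to the middle component and is the only orbit of the chain. At the source there are no coordinates $b$, so an orbit which starts in the zero section stays in it. This proves the claim.

The condition $(\star)$ may fail here. Let $\C^*$ act on the second factor of $\PP^1\times\PP^1$ and blow up the point $(0,\infty)$. Near the isolated fixed point the first coordinate is $u=ab$. Along the orbit $\{0\}\times\C^*$ the covector $du=b\,da$ is an obstruction lying in $X^+$.
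\end{ex}

\appendix
\section{Uniqueness of the stable envelopes}
The first lemma adapts the divisibility and uniqueness arguments of \cite{Ko} to the case where $(T^*N)^+$ is not closed.

\begin{lem}\label{l:uniq}
Let $\beta\in K^\T(T^*N)$ be supported on a closed invariant subset which lies in $(T^*N)^+$. Suppose that for every component $G\subset N^A$ the $\sigma$-weights of $\beta_{|G}$ lie in a half-open interval of length $\eta_G$. Then $\beta=0$.
\end{lem}
\begin{proof}
As an element of $K^H(N)[y^{\pm1}]$, the class $\beta$ is supported on the closed set $N^+$. Suppose that it is the pushforward of a class $\beta'$ on $N^+_{\ge j}$, and let $G$ have level $j$. Then
$$\beta_{|G}=eu(T_G^-)\,\gamma\,,$$
where $\gamma\in K^H(G)[y^{\pm1}]$ corresponds to the restriction of $\beta'$ to $N_G^+$.

The subbundle $y(T_G^+)^*\subset T^*N_{|G}$ meets $(T^*N)^+$ only in its zero section. Hence $\beta_{|G}$ is divisible by its Euler class $\lambda=\lambda_{-1}(y^{-1}T_G^+)$. As a Laurent polynomial in $y$, the class $\lambda$ has invertible extreme coefficients. So $K^H(G)[y^{\pm1}]/(\lambda)$ is a free $K^H(G)$-module. The class $eu(T_G^-)\in K^H(G)$ is not a zero divisor, since its term of lowest $\sigma$-weight is $1$. Therefore $\lambda$ divides $\gamma$, and
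$$\beta_{|G}=eu(\nu_G^-)\,\gamma'\,,\qquad\gamma=\lambda\gamma'\,.$$

The terms of extreme $\sigma$-weight in $eu(\nu_G^-)$ are invertible, and their weights differ by $\eta_G$. If $\gamma'\neq0$, then $\beta_{|G}$ has weights which differ by at least $\eta_G$, contrary to the assumption. So $\gamma=0$ for all $G$ of level $j$, and $\beta'$ is supported on $N^+_{>j}$. By induction $\beta=0$.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:uniq}]
For classes, apply lemma \ref{l:uniq} with $N=M\times F$ to the difference of two of them.

Let $\cE,\cE'$ be complexes supported in $X^+\times X_F$ which satisfy {\bf b)} and {\bf c)}. For $j>k$ consider the restriction of the equivariant $R\mathrm{Hom}(\cE,\cE')$ from levels $\le j$ to levels $<j$. By the support condition, its fiber is the $\T$-invariant part of
$$\bigoplus_{\lev F'=j}R\Gamma_{X_{F'}^+\times X_F}(\cE^\vee\otimes\cE')\,.$$
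By {\bf c)} the $\sigma$-weights of $\cE^\vee\otimes\cE'$ along $X_{F'}\times X_F$ are less than $\eta_{F'}$. The weight of $\det\nu_{F'}^-$ is $-\eta_{F'}$. So by lemma \ref{l:wt}(1) all weights of this sum are negative, and its invariant part vanishes.

Consequently every morphism $\cE\to\cE'$ defined in levels $\le k$ extends uniquely to $X\times X_F$. The same holds for morphisms $\cE'\to\cE$ and for endomorphisms. Thus the isomorphism given by {\bf b)} and its inverse extend to mutually inverse isomorphisms.
\end{proof}

\end{document}
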